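\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\TV}{\mathcal{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof for ROF on manifolds]{A short proof of Lipschitz regularity\\ for the manifold-valued ROF model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabezas-Rivas, Moll and Pallard\'o-Juli\`a proved that the Rudin--Osher--Fatemi functional, for data mapping a compact surface into a small geodesic ball, has a minimizer. If the target is non-positively curved, this minimizer is unique and inherits Lipschitz continuity from the datum. We give a shorter, self-contained proof. The integrand is continued quadratically above the gradient level that we want to establish. Above that level the approximate minimizer solves a weighted harmonic map equation, and one integral Bochner inequality shows that the level is never exceeded. Only $H^2$ regularity is needed, and it follows from convexity. The resulting bound is linear in the Lipschitz constant of the datum, and the argument extends to domains of any dimension.
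\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The denoising problem}

Let $(\Sigma,g)$ be a compact surface with smooth, possibly empty, boundary, which we count as part of $\Sigma$. Let $(\cN,h)$ be a complete connected Riemannian $n$-manifold with distance $d_h$, isometrically embedded as a closed subset of $\R^N$. For a noisy image $f:\Sigma\to\cN$ and $\lambda>0$, the Rudin--Osher--Fatemi (ROF) model \cite{ROF} takes as restored image a minimizer of
\[
\cE(u)=\TV(u)+\frac\lambda2\int_\Sigma d_h^2(u,f),\qquad u\in BV(\Sigma;\cN).
\]
Here $\TV(u)=\int_\Sigma|du|$ for Sobolev maps, and jumps are measured with $d_h$; see Section \ref{sec:tv}.

Fix $p\in\cN$ and write $B_\rho$ for the open geodesic ball of radius $\rho$ about $p$. Put
\[
R_\kappa=\tfrac12\min\{\operatorname{inj}_p\cN,\ \pi/\sqrt\kappa\}\quad\text{if }\kappa>0,
\qquad
R_\kappa=\tfrac12\operatorname{inj}_p\cN\quad\text{if }\kappa\le0 .
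\]
Throughout, $R<R_\kappa$ and $\kappa$ is an upper bound for the sectional curvatures on $B_{2R}$. We prove the main theorem of \cite{CMP}, namely Theorem 1.1 there, in the following form.

\begin{thm}\label{main}
Let $f:\Sigma\to B_R$ be measurable. Then $\cE$ has a minimizer, and every minimizer takes values in $B_R$ almost everywhere. If $\kappa\le0$, the following also hold.
\begin{enumerate}
\item[(a)] $\cE$ is geodesically convex on $BV(\Sigma;\overline{B_R})$, and the minimizer $u$ is unique.
\item[(b)] If $f$ is Lipschitz, then $u$ is Lipschitz up to the boundary, $u(\Sigma)\subset B_R$, and
\[
\|du\|_\infty\le C_\Sigma\big(\|df\|_\infty+\lambda^{-1}\big),
\]
where $C_\Sigma$ depends only on $(\Sigma,g)$.
\end{enumerate}
\end{thm}

The statement in \cite{CMP} mentions the curvature bound only on balls of radius less than $R_\kappa$. Its proof uses the bound on $B_{2R}$ \cite[Proposition 5.1]{CMP}, and this is how we read the hypothesis. Remark \ref{rem:2R} shows that the theorem is false under the narrower reading.

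\subsection{The result in relation to earlier work}

For scalar data on Euclidean domains, Lipschitz regularity is due to Caselles, Chambolle and Novaga \cite{CCN} (convex domains of dimension at most seven) and to Porretta \cite{Por} (all smooth domains). Porretta uses Bernstein's method, with a weight that corrects for the curvature of the boundary. For the gradient flow of $\TV$ with manifold targets, Giacomelli, {\L}asica and Moll \cite{GLM} obtain gradient bounds from an integrated Bochner identity, on convex domains and on closed manifolds.

The only proof of Theorem \ref{main} that we know is the one in \cite{CMP}. It applies Porretta's method to a problem with three regularization parameters. That method is pointwise and needs approximate solutions of class $C^3$ up to the boundary. They are obtained through a Caccioppoli inequality, higher integrability, two Campanato-type comparison arguments and Schauder theory. Existence and convexity rest there on a relaxation theorem for manifold-valued $BV$ maps and a density theorem for Sobolev maps. The proof below uses none of these. It has one small parameter, leaves $f$ unchanged, and needs elliptic theory only for the scalar Neumann Laplacian.

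Several of its ingredients are borrowed. The folding map of Section \ref{sec:not} is the one used in \cite{CMP}, following \cite{Jost}, and the boundary weight comes from \cite{Por,CMP}. Describing a total variation as a least upper bound of measures is an idea of Ambrosio \cite{Amb}. Interpolating geodesically between a minimizer and its translate is an idea of Korevaar and Schoen \cite{KS}. Truncating an integrand is a classical device, and it is well known that Lipschitz bounds depend only on the integrand at large gradients \cite{CE,Bra}. Integration over the set where the gradient is large appears, for Neumann systems, in \cite{CM}. Our contribution is to build the weight into the truncation, so that the truncation level and the gradient bound coincide.

\subsection{Strategy of the proof}

Take a weight $\varphi$ adapted to $\partial\Sigma$ and put $\xi=\varphi\,du$. We replace $|du|$ by a uniformly convex integrand which is close to $|du|$ for $|\xi|\le L$ and exactly quadratic for $|\xi|\ge L$. On the set $\{|\xi|>L\}$ the Euler--Lagrange equation then reads, approximately,
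\[
\dv\xi=-\lambda L\exp_u^{-1}f .
\]
The ordinary Bochner formula for maps applies to this equation, and no quasilinear operator has to be differentiated. The fidelity term now carries the large factor $L$. It dominates all curvature errors and forces $\{|\xi|>L\}$ to be a null set. So the quadratic part of the integrand is never used, and the approximate minimizer almost minimizes $\cE$.

\subsection{Structure of the paper}

Section \ref{sec:not} fixes notation and introduces the folding map. Sections \ref{sec:tv} and \ref{sec:cvx} derive lower semicontinuity and convexity of $\TV$ from the chain rule in $BV$. Section \ref{sec:ex} proves existence and uniqueness. Section \ref{sec:app} treats the approximate problem, and Section \ref{sec:lip} proves part (b).

\section{Notation and background material}\label{sec:not}

\subsection{Conventions}

We write $K=\overline{B_R}$ and $r=d_h(p,\cdot)$. By the Hessian comparison theorem, $r^2$ is convex on $K$, and on $\overline{B_{2R}}$ if $\kappa\le0$. Integrals are taken with respect to Riemannian area, tensors carry the Hilbert--Schmidt norm, and $\nu$ is the outer unit normal of $\partial\Sigma$.

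The symbols $\nabla$ and $\dv$ denote the covariant derivative and the covariant divergence along a map $u$. Thus $\tau(u)=\dv du$ is the tension field. We fix a smooth orthonormal frame of $T\cN$ near $K$. A vector field $V$ along $u:\Sigma\to K$ is then an $\R^n$-valued function, and $\nabla V=dV+\omega(du)V$, where $\omega$ is the smooth connection form. Sobolev spaces of $K$-valued maps may be defined through the embedding or through normal coordinates at $p$. In those coordinates $K$ is a Euclidean ball.

\subsection{Folding the target onto a ball}

For $0<\rho\le R$ define $\pi_\rho:\cN\to\overline{B_\rho}$ by
\[
\pi_\rho(\exp_pt\theta)=\exp_p\big(\min\{t,2\rho-t\}\,\theta\big),\qquad |\theta|=1,\quad 0\le t<2\rho,
\]
and $\pi_\rho=p$ outside $B_{2\rho}$. It is the identity on $\overline{B_\rho}$.

\begin{lemma}\label{fold}
\begin{enumerate}
\item[(a)] $\pi_\rho$ is a uniform limit of smooth $1$-Lipschitz maps $\cN\to\overline{B_\rho}$ that are constant outside $B_{2\rho}$. In particular it is $1$-Lipschitz.
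\item[(b)] Let $y\in B_\rho$ and $q\in\cN$ satisfy $d_h(\pi_\rho(q),y)=d_h(q,y)$. Then every minimizing geodesic from $y$ to $q$ lies in $\overline{B_\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\mathrm s(t)=\sin(\sqrt\kappa\,t)$ if $\kappa>0$, and $\mathrm s(t)=t$ otherwise. Let $Y$ be a normal Jacobi field along a unit speed geodesic from $p$, with $Y(0)=0$. By Rauch's theorem, $|Y|/\mathrm s$ is non-decreasing on $(0,2R)$. Since $R<R_\kappa$, we have $\mathrm s(b)\le\mathrm s(t)$ whenever $0\le b\le\min\{t,2R-t\}$, and hence $|Y(b)|\le|Y(t)|$. So replacing the radial coordinate $t$ by $\beta(t)$ does not increase lengths, provided that $|\beta'|\le1$ and $0\le\beta(t)\le\min\{t,2\rho-t\}$. Now approximate $\min\{t,2\rho-t\}$ uniformly by smooth functions $\beta$ of this kind, equal to $t$ near $0$ and to $0$ near $2\rho$.

(b) Let $\gamma$ be such a geodesic, with unit speed. The curve $\pi_\rho\circ\gamma$ is $1$-Lipschitz and its endpoints are as far apart as those of $\gamma$. Hence it is a unit speed geodesic too. It agrees with $\gamma$ near $y$, and therefore everywhere.
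\end{proof}

\section{The total variation functional}\label{sec:tv}

Let $BV(\Sigma;\cN)$ consist of the $\R^N$-valued $BV$ maps that take values in $\cN$ a.e. Write $\widetilde Du$ for the diffuse (absolutely continuous plus Cantor) part of $Du$, and $du$ for the density of the absolutely continuous part. Write $J_u$ for the jump set, $u^\pm$ for the traces on it, and $\tilde u$ for the approximate limit. As in \cite[Section 3]{CMP}, set
\[
|Du|_h=|\widetilde Du|+d_h(u^+,u^-)\,\cH^1|_{J_u},\qquad \TV(u)=|Du|_h(\Sigma),
\]
and $\TV=+\infty$ outside $BV$. Note that $|Du|\le|Du|_h$.

We use the chain rule \cite[Theorem 3.96]{AFP}. It says that if $\Phi$ is a Lipschitz $C^1$ map between Euclidean spaces and $u\in BV$, then $\Phi\circ u\in BV$ and
\begin{equation}\label{chain}
\widetilde D(\Phi\circ u)=d\Phi(\tilde u)\,\widetilde Du .
\end{equation}
Moreover, up to an $\cH^1$-null set, $\Phi\circ u$ jumps only on $J_u$, with traces $\Phi(u^\pm)$.

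We apply this to smooth maps defined on open subsets of $\cN$ or $\cN\times\cN$. Either the map is constant outside a compact set, or it is needed only on a compact set. In both cases we extend it by composing with the nearest point projection and cutting off. This preserves the bounds on its differential at the relevant points. In particular, if $\Phi$ is smooth and $1$-Lipschitz for $d_h$, then $\Phi\circ u$ has variation measure at most $|Du|_h$.

\begin{lemma}\label{lsc}
\begin{enumerate}
\item[(a)] On maps with values in $K$, $\TV$ is lower semicontinuous for $L^1$ convergence.
\item[(b)] $\TV(\pi_\rho\circ u)\le\TV(u)$ for all $u\in BV(\Sigma;\cN)$ and $0<\rho\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A $1$-Lipschitz function on $\cN$ is a locally uniform limit of smooth $1$-Lipschitz functions \cite{GW}. Applying this to distance functions, we find smooth $1$-Lipschitz functions $\Phi_1,\Phi_2,\dots$ with $\sup_j|\Phi_j(q)-\Phi_j(y)|=d_h(q,y)$ for $q,y\in K$. Let $\Phi_0$ be the embedding $\cN\to\R^N$.

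For $u\in BV(\Sigma;K)$, the measure $|Du|_h$ is the least upper bound of the measures $|D(\Phi_j\circ u)|$, $j\ge0$. Indeed it dominates each of them, $\Phi_0$ recovers its diffuse part, and the other $\Phi_j$ recover its jump part. By inner regularity,
\[
\TV(u)=\sup\sum_j|D(\Phi_j\circ u)|(A_j),
\]
where the supremum is over finite families of disjoint open sets $A_j$. This formula also gives $+\infty$ when $u\notin BV$. Each sum is lower semicontinuous.

(b) The inequality holds for the smooth maps of Lemma \ref{fold}(a). It passes to the limit by (a).
\end{proof}

\section{Geodesic convexity}\label{sec:cvx}

In this section $\kappa\le0$. A minimizing geodesic between two points of $K$ stays in $\overline{B_{2R}}$, where $r^2$ is convex, so it stays in $K$. Thus $K$ is a complete, simply connected geodesic space which is locally CAT(0). By the Cartan--Hadamard theorem \cite[II.4.1]{BH} it is CAT(0). In particular, any $q,y\in K$ are joined by a unique minimizing geodesic. This geodesic has no conjugate points, so $\log_qy:=\exp_q^{-1}y$ is smooth in $(q,y)$ near $K\times K$. For $s\in[0,1]$ put $G_s(q,y)=\exp_q(s\log_qy)$. The standard CAT(0) inequalities read
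\begin{align}
d_h(G_s(q,y),G_s(q',y'))&\le(1-s)\,d_h(q,q')+s\,d_h(y,y'),\label{cat1}\\
d_h^2(G_s(q,y),z)&\le(1-s)\,d_h^2(q,z)+s\,d_h^2(y,z)-s(1-s)\,d_h^2(q,y).\label{cat2}
\end{align}

\begin{lemma}\label{jac}
Let $u,v:\Sigma\to K$ be differentiable at $x$, and let $Y(s)$ be the differential of $G_s(u,v)$ at $x$. Denote covariant derivatives in $s$ by primes.
\begin{enumerate}
\item[(a)] $\frac12(|Y|^2)''\ge|Y'|^2$, and $|Y|$ is convex on $[0,1]$.
\item[(b)] $\ip{\nabla\log_uv}{du}\le|du|\,(|dv|-|du|)$ at $x$.
\item[(c)] For each $q\in K$, the map $\log_q$ is $1$-Lipschitz on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The components of $Y$ in an orthonormal basis of $T_x\Sigma$ are Jacobi fields, and
\[
Y(0)=du,\qquad Y(1)=dv,\qquad Y'(0)=\nabla\log_uv .
\]
The Jacobi equation and $\kappa\le0$ give the inequality in (a). It implies $|Y|''\ge0$ wherever $Y\ne0$, so $|Y|$ is convex. Hence the right derivative of $|Y|$ at $0$ is at most $|Y(1)|-|Y(0)|$. Multiplying by $|Y(0)|$ gives (b). If $Y(0)=0$, the same bound reads $|Y'(0)|\le|Y(1)|$. This proves (c), since $K$ is convex.
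\end{proof}

Statements (a) and (b) involve only the values and differentials of $u,v$ at one point, and they hold for any inner product on $T_x\Sigma$. They therefore apply a.e.\ to Sobolev maps. By \eqref{chain}, they also apply to the densities of the diffuse derivatives of $BV$ maps.

\begin{prop}\label{cvx}
For $u,v\in BV(\Sigma;K)$ and $s\in[0,1]$,
\[
\cE(G_s(u,v))\le(1-s)\,\cE(u)+s\,\cE(v)-\frac\lambda2\,s(1-s)\int_\Sigma d_h^2(u,v).
\]
\end{prop}

\begin{proof}
Apply the chain rule to $G_s$ and the pair $(u,v)$. Convexity of $|Y|$ gives
\[
|\widetilde DG_s(u,v)|\le(1-s)|\widetilde Du|+s|\widetilde Dv|,
\]
and \eqref{cat1} gives the same inequality for the jump parts. For the fidelity term use \eqref{cat2}.
\end{proof}

\section{Existence and uniqueness of minimizers}\label{sec:ex}

\begin{prop}\label{exist}
For any $\kappa$, the functional $\cE$ has a minimizer, and every minimizer takes values in $B_R$ a.e. If $\kappa\le0$, the minimizer is unique.
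\end{prop}

\begin{proof}
Since $\pi_R\circ f=f$, composition with $\pi_R$ increases neither $\TV(u)$ nor $d_h(u,f)$. So there is a minimizing sequence with values in $K$. It is bounded in $BV$, hence a subsequence converges in $L^1$. By Lemma \ref{lsc}(a) the limit is a minimizer.

Let $u$ be any minimizer. Then $d_h(\pi_R\circ u,f)=d_h(u,f)$ a.e., so $u$ takes values in $K$ by Lemma \ref{fold}(b). If $\kappa\le0$, Proposition \ref{cvx} now gives uniqueness.

It remains to see that $A=\{r(u)=R\}$ is a null set. For $\rho<R$ put
\[
Q_\rho=\frac{d_h^2(\pi_\rho\circ u,f)-d_h^2(u,f)}{R-\rho}.
\]
These functions are uniformly bounded, and $\int_\Sigma Q_\rho\ge0$ by minimality and Lemma \ref{lsc}(b). Off $A$ they tend to $0$ as $\rho\uparrow R$. For $x\in A$, take a unit speed minimizing geodesic from $f(x)$ to $u(x)$, with final velocity $e$. It lies in $K$ by Lemma \ref{fold}(b). Along it $r^2$ is convex and is larger at the end than at the start, so $\ip{e}{\nabla r}>0$. The map $\pi_\rho$ moves $u(x)$ radially inwards by $2(R-\rho)$. The first variation formula therefore gives
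\[
\limsup_{\rho\uparrow R}Q_\rho(x)\le-4\,d_h(u(x),f(x))\,\ip{e}{\nabla r}<0 .
\]
By Fatou's lemma, $A$ is null.
\end{proof}

Together with Proposition \ref{cvx}, this proves all of Theorem \ref{main} except (b).

\begin{rem}\label{rem:2R}
A curvature bound on $B_{R_\kappa}$ alone would not suffice. Take a sphere of revolution with metric $dr^2+\psi(r)^2d\theta^2$, $0\le r\le20$, where $\psi(r)=r$ for $r\le11$ and $\psi(12)=1/100$. For the pole $p=\{r=0\}$ we have $R_0=10$, and $B_{10}$ is flat. Let $R=9.1$ and let $\Sigma$ be connected. Let $f$ take two opposite values $y_\pm$ on the circle $r=9$, each on half of the area of $\Sigma$.

A path through the neck $r=12$ shows that $d_h(y_+,y_-)<7$. Every point of $K$ is at Euclidean distance at least $9$ from one of $y_\pm$, and a path from it to $y_\pm$ that leaves $B_{11}$ has length at least $3.9$. So $K$ contains no midpoint of $y_+$ and $y_-$. On the other hand, minimizers satisfy $\TV(u)=O(\lambda)$. As $\lambda\to0$ they subconverge to a constant minimizing $d_h^2(\cdot,y_+)+d_h^2(\cdot,y_-)$, that is, to a midpoint. Hence for small $\lambda$ no minimizer takes its values in $B_R$.
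\end{rem}

\section{Regularity for an approximate problem}\label{sec:app}

From now on $\kappa\le0$ and $f$ is Lipschitz. By compactness, $f(\Sigma)\subset B_{R'}$ for some $R'<R$.

\subsection{The truncated functional}

Fix a smooth function $\varphi:\Sigma\to(0,1]$ and a number $L>0$. Both will be chosen in Section \ref{sec:lip}. For $\eps>0$ and $z\ge0$ put
\[
a(z)=\big(\eps^2+\min\{z,L\}^2\big)^{-1/2},\qquad F(z)=\int_0^zy\,a(y)\,dy,\qquad a_L=a(L).
\]
Thus $F(z)=\sqrt{\eps^2+z^2}-\eps$ for $z\le L$, and $F$ is quadratic for $z\ge L$. The functions $a(z)$ and $za'(z)$ are bounded. With $\sigma=\eps^2a_L^3$, the function $F(z)-\sigma z^2/2$ is convex and non-decreasing. Define
\[
\cE_\eps(u)=\int_\Sigma\Big(\varphi^{-1}F(\varphi|du|)+\frac\lambda2d_h^2(u,f)\Big),\qquad u\in H^1(\Sigma;K).
\]
The direct method gives a minimizer $u=u_\eps$. Composition with $\pi_{R'}$ does not increase $\cE_\eps$, so we may take $u$ with values in $\overline{B_{R'}}$. Set
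\[
\xi=\varphi\,du,\qquad Z=a(|\xi|)\,\xi .
\]
For a bounded $H^1$ vector field $V$ along $u$ and small $|t|$, the map $\exp_u(tV)$ is a competitor. Hence
\begin{equation}\label{EL}
\int_\Sigma\ip{Z}{\nabla V}=\lambda\int_\Sigma\ip{\log_uf}{V}.
\end{equation}

\subsection{Second derivatives}

\begin{prop}\label{H2}
The minimizer $u$ belongs to $H^2(\Sigma)$, and $du(\nu)=0$ on $\partial\Sigma$.
\end{prop}

\begin{proof}
Constants in this proof may depend on everything except the parameters $s$ and $t$. Let $\widehat\Sigma$ be the double of $\Sigma$, with the smooth structure given by normal collar coordinates. (If $\partial\Sigma=\emptyset$, take $\widehat\Sigma=\Sigma$.) Extend $g,\varphi,f,u$ by reflection; the first three become Lipschitz. A competitor on $\widehat\Sigma$ restricts to a competitor on each half. So $u$ minimizes the doubled energy $E$ in $H^1(\widehat\Sigma;K)$. We integrate over $\widehat\Sigma$ for the rest of the proof.

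\emph{Step 1. Comparison with a translate.} Let $\theta_t$, $|t|\le1$, be the flow of a smooth vector field on $\widehat\Sigma$, and let $v=u\circ\theta_t$. Then $v$ minimizes the energy $\widetilde E$ built from the pull-backs of $g,\varphi,f$ by $\theta_t$. These differ from $g,\varphi,f$ uniformly by $O(|t|)$. Put
\[
U_s=G_s(u,v),\qquad Y=dU_s,\qquad I(s)=\int|Y'|^2,\qquad Q^2=\int_0^1I(s)\,ds,
\]
and $e(s)=E(U_s)$, $\tilde e(s)=\widetilde E(U_s)$. As $G_s$ is smooth, $|Y|+|Y'|\le C(|du|+|dv|)$, so $Q<\infty$.

Split $F$ into $\sigma z^2/2$ and a convex non-decreasing function. Lemma \ref{jac}(a) and \eqref{cat2} then give $e''\ge\sigma_0I$ and $\tilde e''\ge\sigma_0I$ in the sense of distributions, for a constant $\sigma_0>0$. Minimality gives $e'(0)\ge0\ge\tilde e'(1)$. Consequently
\begin{equation}\label{low}
e'(s)-\tilde e'(s)\ge\sigma_0\int_0^sI+\sigma_0\int_s^1I=\sigma_0Q^2\qquad\text{for all }s\in[0,1].
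\end{equation}
On the other hand,
\[
e'(s)=\int\Big(\varphi\,a(\varphi|Y|)\ip{Y}{Y'}-\lambda\ip{\log_{U_s}f}{\partial_sU_s}\Big),
\]
and $\tilde e'(s)$ is the same expression formed with the pulled-back data. Recall that $a$ and $za'(z)$ are bounded. Also $|\partial_sU_s|=d_h(u,v)$, whose $L^2$ norm is $O(|t|)$ because $u\in H^1$. Therefore
\[
|e'(s)-\tilde e'(s)|\le C|t|\int\big(|Y||Y'|+d_h(u,v)\big)\le C|t|\big(I(s)^{1/2}+|t|\big).
\]
Integrating in $s$ and using \eqref{low}, we get $Q^2\le C|t|(Q+|t|)$, that is, $Q\le C|t|$. Let $P$ be parallel transport along the geodesic from $u(x)$ to $v(x)$. Since $|dv-P\,du|\le\int_0^1|Y'|\,ds$, we conclude that
\begin{equation}\label{dq}
\|dv-P\,du\|_{2}\le C|t|.
\end{equation}

\emph{Step 2. Difference quotients.} We use \eqref{dq} for vector fields that coincide locally with coordinate fields. Since $P$ is an isometry and $|dv|=(1+O(|t|))\,|du|\circ\theta_t$, it gives $\||du|\circ\theta_t-|du|\|_2\le C|t|$. Hence $|du|\in H^1\subset L^4$, and so $\|d_h(u,v)\|_4\le C|t|$.

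In normal coordinates at $p$ we have $|P-\mathrm{Id}|\le C\,d_h(u,v)$. In these coordinates,
\[
\|dv-du\|_2\le C|t|+C\,\|d_h(u,v)\|_4\,\|du\|_4\le C|t|.
\]
Thus $u\in H^2(\widehat\Sigma)$. The derivative of $u$ across the collar is odd and of class $H^1$, so its trace on $\partial\Sigma$ vanishes.
\end{proof}

\section{Lipschitz regularity}\label{sec:lip}

\subsection{A weighted Bochner inequality}

Let $T$ be a unit tangent to $\partial\Sigma$ and define the geodesic curvature $k$ by $\nabla_T\nu=kT$. Choose the smooth weight $\varphi:\Sigma\to(0,1]$ so that
\begin{equation}\label{weight}
\partial_\nu\log\varphi\le k\quad\text{on }\partial\Sigma .
\end{equation}
For instance, $\varphi$ may equal a small multiple of $\exp(\max|k|\cdot\operatorname{dist}(\cdot,\partial\Sigma))$ near $\partial\Sigma$.

\begin{lemma}\label{boch}
There is $C_0>0$, depending only on $g$ and $\varphi$, with the following property. Let $v\in H^2(\Sigma;K)$ satisfy $dv(\nu)=0$, and let $L>0$. Put $\eta=\varphi\,dv$ and $c=(1-L/|\eta|)_+$. Then
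\begin{equation}\label{key}
\int_\Sigma\ip{\dv\eta}{\dv(c\eta)}\ge-C_0\int_\Sigma c\,|\eta|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $v$ is smooth. The Bochner formula \cite{ES} and $\kappa\le0$ give
\[
\tfrac12\Delta|dv|^2\ge|\nabla dv|^2+\ip{\nabla\tau(v)}{dv}-C|dv|^2 .
\]
We have $|\eta|^2=\varphi^2|dv|^2$ and $\dv\eta=\varphi\,\tau(v)+dv(\nabla\varphi)$. When we expand $\Delta|\eta|^2$ and $\ip{\nabla\dv\eta}{\eta}$, every term in which a derivative falls on $\varphi$ is bounded by $C(|dv||\nabla dv|+|dv|^2)$. Young's inequality absorbs the mixed terms into $\varphi^2|\nabla dv|^2$, and we obtain
\begin{equation}\label{pt}
\tfrac12\Delta|\eta|^2\ge\ip{\nabla\dv\eta}{\eta}-C_0|\eta|^2 .
\end{equation}
On $\partial\Sigma$, differentiating $dv(\nu)=0$ along $T$ gives $\nabla dv(T,\nu)=-k\,dv(T)$. Hence $\frac12\partial_\nu|dv|^2=-k|dv|^2$, and $\partial_\nu|\eta|^2\le0$ by \eqref{weight}.

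The function $c$ is non-negative, Lipschitz, and a non-decreasing function of $|\eta|^2$. Green's formula therefore gives
\[
\int_\Sigma c\,\Delta|\eta|^2=\int_{\partial\Sigma}c\,\partial_\nu|\eta|^2-\int_\Sigma\ip{\nabla c}{\nabla|\eta|^2}\le0 .
\]
Multiply \eqref{pt} by $c$, integrate, and integrate by parts once more using $\eta(\nu)=0$. This yields \eqref{key}.

For general $v$, apply the Neumann heat semigroup $e^{\Delta/j}$ to the components of $v$ in normal coordinates at $p$. The resulting maps $v_j$ are smooth and satisfy $dv_j(\nu)=0$. They take values in $K$, because $K$ is a Euclidean ball in these coordinates. The components of $v$ lie in the domain of the Neumann Laplacian, so $v_j\to v$ in $H^2$, hence uniformly and in $W^{1,4}$. Thus $\eta_j\to\eta$ in $H^1\cap L^4$. Since $\eta\mapsto c\eta$ is a Lipschitz map, $c_j\eta_j\to c\eta$ in $L^4$ and weakly in $H^1$. It follows that $\dv\eta_j\to\dv\eta$ strongly in $L^2$ and $\dv(c_j\eta_j)\to\dv(c\eta)$ weakly in $L^2$. So \eqref{key} passes to the limit.
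\end{proof}

\subsection{The truncation level is not exceeded}

We now fix
\[
L=\|df\|_\infty+C_0/\lambda .
\]

\begin{prop}\label{grad}
For every $\eps>0$, the minimizer $u=u_\eps$ satisfies $\varphi|du|\le L$ a.e.
\end{prop}

\begin{proof}
Let $c=(1-L/|\xi|)_+$. By Proposition \ref{H2}, $\xi\in H^1$. The fields $Z$ and $c\xi$ are Lipschitz functions of $\xi$, so they belong to $H^1$ as well. By \eqref{EL}, $\dv Z=-\lambda\log_uf$ a.e.

The derivative of a Sobolev function vanishes a.e.\ on its zero set. As $Z=a_L\xi$ on $\{|\xi|>L\}$, we deduce
\[
\dv\xi=-\frac{\lambda}{a_L}\log_uf\quad\text{a.e.\ on }\{|\xi|>L\},\qquad
\dv(c\xi)=0\quad\text{a.e.\ on }\{|\xi|\le L\}.
\]
Insert this in \eqref{key}, integrate by parts using $\xi(\nu)=0$, and apply Lemma \ref{jac}(b):
\begin{align*}
C_0\int_\Sigma c|\xi|^2&\ge\frac\lambda{a_L}\int_\Sigma\ip{\log_uf}{\dv(c\xi)}
=-\frac\lambda{a_L}\int_\Sigma c\,\ip{\nabla\log_uf}{\xi}\\
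&\ge\frac\lambda{a_L}\int_\Sigma c\,|\xi|\,(|du|-|df|).
\end{align*}
Where $c>0$ we have $|du|\ge|\xi|>L$, and so
\[
|du|-|df|\ge|\xi|\Big(1-\frac{\|df\|_\infty}{L}\Big)=\frac{C_0}{\lambda L}\,|\xi| .
\]
Hence $\int_\Sigma c|\xi|^2\ge(La_L)^{-1}\int_\Sigma c|\xi|^2$. Since $La_L<1$, we get $c=0$ a.e.
\end{proof}

\subsection{Convergence to the minimizer of the original problem}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $v$ be the minimizer of $\cE$ and let $u=u_\eps$. By Proposition \ref{grad}, $u$ is Lipschitz and $Z=\xi/\sqrt{\eps^2+|\xi|^2}$. In particular,
\begin{equation}\label{Zb}
|Z|\le1,\qquad |Z|\,|du|\ge|du|-\eps/\varphi .
\end{equation}

We test \eqref{EL} with $V=\log_uv$. By the chain rule, $V\in BV(\Sigma;\R^n)$. By Lemma \ref{jac}(c), the singular part $D^sV$ satisfies
\[
|D^sV|(\Sigma)\le\TV(v)-\int_\Sigma|dv| .
\]
Reflect $V$ across $\partial\Sigma$ and mollify it in charts, using a finite partition of unity. Under mollification the absolutely continuous part of the derivative converges in $L^1$, and the mass of the singular part does not increase in the limit. So we obtain smooth $V_j\to V$ in $L^1$ with $\limsup_j\int_\Sigma|dV_j-dV|\le|D^sV|(\Sigma)$.

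Use $V_j$ in \eqref{EL} and let $j\to\infty$. With $\nabla V=dV+\omega(du)V$, and since $|Z|\le1$,
\[
\lambda\int_\Sigma\ip{\log_uf}{V}\le\int_\Sigma\ip{Z}{\nabla V}+|D^sV|(\Sigma).
\]
The field $Z$ is a non-negative multiple of $du$. Hence Lemma \ref{jac}(b) and \eqref{Zb} give
\[
\ip{Z}{\nabla V}\le|Z|(|dv|-|du|)\le|dv|-|du|+\eps/\varphi .
\]
Lemma \ref{jac}(c) gives $|\log_uf-V|\le d_h(f,v)$, that is,
\[
2\ip{\log_uf}{V}\ge d_h^2(u,f)+d_h^2(u,v)-d_h^2(v,f).
\]
Combining these inequalities and using the minimality of $v$, we arrive at
\[
\frac\lambda2\int_\Sigma d_h^2(u_\eps,v)\le\cE(v)-\cE(u_\eps)+\eps\int_\Sigma\varphi^{-1}\le\eps\int_\Sigma\varphi^{-1}.
\]
Thus $u_\eps\to v$ in $L^2$ as $\eps\to0$. The maps $u_\eps$ take values in $\overline{B_{R'}}$ and satisfy $|du_\eps|\le L/\min\varphi$. Therefore $v$ has a Lipschitz representative with values in $\overline{B_{R'}}\subset B_R$, and
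\[
\|dv\|_\infty\le\frac{\|df\|_\infty+C_0/\lambda}{\min\varphi}.\qedhere
\]
\end{proof}

\begin{rem}
If $\Sigma$ has non-negative curvature and $k\ge0$, we may take $\varphi=1$ and any $C_0>0$. The minimizer then satisfies $\|du\|_\infty\le\|df\|_\infty$.
\end{rem}

\begin{rem}
Theorem \ref{main} holds for compact $\Sigma$ of any dimension $m$. One replaces $\cH^1$ by $\cH^{m-1}$ and takes for $k$ the least principal curvature of $\partial\Sigma$, so that $\frac12\partial_\nu|dv|^2\le-k|dv|^2$ in Lemma \ref{boch}. Apart from this, the dimension entered only through two Sobolev embeddings.

The first is in Step 2 of Proposition \ref{H2}. Once $|du|\in H^1$, test \eqref{EL} with $b^2\log_up$, where $b=\min\{|du|,j\}$. Since $|Z|$ is comparable to $|du|$, Lemma \ref{jac}(b) gives
\[
\int_\Sigma b^2|du|^2\le C\int_\Sigma\big(b\,|du|\,|\nabla b|+b^2\big).
\]
Young's inequality and $j\to\infty$ yield $du\in L^4$.

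The second is in Lemma \ref{boch}. There, convergence in $W^{1,4}$ follows from the Gagliardo--Nirenberg inequality $\|dw\|_4^2\le C\|w\|_\infty\|w\|_{H^2}$. Uniform convergence may be replaced by bounded a.e.\ convergence of a subsequence.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Amb} L. Ambrosio, \emph{Metric space valued functions of bounded variation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{17} (1990), 439--478.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{Bra} L. Brasco, \emph{Global $L^\infty$ gradient estimates for solutions to a certain degenerate elliptic equation}, Nonlinear Anal. \textbf{74} (2011), 516--531.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{CMP} E. Cabezas-Rivas, S. Moll and V. Pallard\'o-Juli\`a, \emph{Lipschitz regularity for manifold-constrained ROF elliptic systems}, arXiv:2411.19166.

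\bibitem{CCN} V. Caselles, A. Chambolle and M. Novaga, \emph{Regularity for solutions of the total variation denoising problem}, Rev. Mat. Iberoam. \textbf{27} (2011), 233--252.

\bibitem{CE} M. Chipot and L. C. Evans, \emph{Linearisation at infinity and Lipschitz estimates for certain problems in the calculus of variations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{102} (1986), 291--303.

\bibitem{CM} A. Cianchi and V. Maz'ya, \emph{Global boundedness of the gradient for a class of nonlinear elliptic systems}, Arch. Ration. Mech. Anal. \textbf{212} (2014), 129--177.

\bibitem{ES} J. Eells and J. H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. \textbf{86} (1964), 109--160.

\bibitem{GLM} L. Giacomelli, M. {\L}asica and S. Moll, \emph{Regular $1$-harmonic flow}, Calc. Var. Partial Differential Equations \textbf{58} (2019); arXiv:1711.07460.

\bibitem{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 47--84.

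\bibitem{Jost} J. Jost, \emph{Riemannian Geometry and Geometric Analysis}, 7th ed., Springer, 2017.

\bibitem{KS} N. J. Korevaar and R. M. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. \textbf{1} (1993), 561--659.

\bibitem{Por} A. Porretta, \emph{On the regularity of the total variation minimizers}, Commun. Contemp. Math. \textbf{23} (2021), 1950082.

\bibitem{ROF} L. I. Rudin, S. Osher and E. Fatemi, \emph{Nonlinear total variation based noise removal algorithms}, Phys. D \textbf{60} (1992), 259--268.

\end{thebibliography}

\end{document}
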